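\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\spin}{\mathfrak{t}}
\newcommand{\std}{\mathrm{std}}
\numberwithin{equation}{section}

\begin{document}

\title{Contact invariants of arbitrary divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every positive integer is the divisibility of the Ozsv\'ath--Szab\'o invariant of some contact structure, both on an integral homology sphere and on hyperbolic rational homology spheres. Hence the vanishing of the contact invariant depends on the coefficient field. For instance, there are tight contact structures whose invariant is zero modulo $2$ and non-zero over $\Q$. As applications, we obtain torsion of every order in $\HF$ of hyperbolic rational homology spheres, and we realize every finite partial order by Stein cobordisms.
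\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The main tool for proving that a non-fillable contact $3$--manifold $(Y,\xi)$ is tight is the class $c(\xi)\in\HF(-Y)$ of Ozsv\'ath and Szab\'o \cite{OS05}. It is defined over $\Z$, up to sign, and it is zero when $\xi$ is overtwisted. For every field $\F$ it determines a class $c(\xi;\F)$, and the non-vanishing of any one of these implies tightness. In practice one almost always takes $\F=\F_2$. In this paper we ask whether anything is lost by this choice: does the vanishing of $c(\xi;\F)$ depend on $\F$? More precisely, must $c(\xi)$ be either zero or primitive?

This dichotomy holds in the standard families of examples. The class is primitive for Stein fillable contact structures, and for weakly fillable contact structures on rational homology spheres \cite{OS04b}. It vanishes over $\Z$ in the presence of Giroux torsion, by work of Ghiggini, Honda and Van Horn-Morris \cite{GHV}. Honda, Kazez and Mati\'c \cite{HKM} conjectured the dichotomy for $S^1$--invariant contact structures on the product of a circle and a surface with boundary, and Massot \cite{Ma} proved their conjecture. Massot also showed that integer coefficients distinguish more isotopy classes on $T^3$ than $\F_2$ does, but the non-zero classes in his examples are primitive. Other changes in the theory are known to affect vanishing: twisted coefficients detect more than untwisted ones \cite{Gh06,OS04b}, and Cavallo and Matkovi\v{c} \cite{CM} recently proved that the hat and plus versions of the invariant are not equivalent. To our knowledge, however, no contact invariant was known to be non-zero and non-primitive. We show that such invariants exist, with any prescribed divisibility. Our examples are rational homology spheres, so there are no twisted coefficients to fall back on.

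Our starting point is the classification of tight contact structures on $-\Sigma(2,3,6n-1)$ by Ghiggini and Van Horn-Morris \cite{GV}, and on $-\Sigma(2,3,6n+1)$ by Tosun \cite{To}. In both cases the tight structures form a triangle with a Stein fillable bottom row. The invariant of a structure in the $i$-th row is a combination of $i+1$ invariants from the bottom row, with coefficients $(-1)^s\binom{i}{s}$. Tosun used the parity of these coefficients to obstruct Stein fillings. The combinations themselves are primitive, because the outer coefficients are $\pm1$. We will find a two-component Legendrian link such that contact $(+1)$--surgery on it makes the whole bottom row overtwisted, except for its middle entry. A single binomial coefficient then survives.

We call an element $x$ of a finitely generated abelian group {\em primitive} if some homomorphism to $\Z$ sends it to $1$. For an integer $m\geq1$, we say that $c(\xi)$ has {\em divisibility} $m$ if $c(\xi)=\pm mx$ with $x$ primitive. In that case the universal coefficient theorem gives
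\begin{equation}\label{field}
c(\xi;\F)=0\quad\Longleftrightarrow\quad m=0\ \text{ in }\F .
\end{equation}
For $k\geq2$, take a Hopf link, tie the right-handed trefoil into one component, and tie the torus knot $T_{k,2k+1}$ into the other. Let $Y_k$ be the integral homology sphere obtained by surgery on these components with framings $0$ and $2k(k-1)$, respectively.

\begin{theorem}\label{main}
For every $k\geq 2$ there are contact structures $\zeta_{a,b}$ on $Y_k$, where $0\leq a,b\leq k-1$, such that $c(\zeta_{0,0})$ is primitive and
\[
c(\zeta_{a,b})=\pm\binom{a+b}{a}\,c(\zeta_{0,0}).
\]
In particular, for $1\leq m\leq k$ the invariant of $\zeta_{m-1,1}$ has divisibility $m$.
\end{theorem}

By \eqref{field}, for any finite set of primes there is a contact homology sphere whose invariant vanishes in exactly those characteristics. The manifolds $Y_k$ are toroidal, but our second result shows that this is not essential. It also shows that a non-primitive contact class forces torsion in Heegaard Floer homology.

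\begin{theorem}\label{main1}
Let $m\geq2$ be an integer.
\begin{enumerate}
\item Infinitely many hyperbolic rational homology spheres carry a contact structure whose invariant has divisibility $m$.
\item There are infinitely many hyperbolic rational homology spheres $Y$ such that $\HF(Y;\Z)$ contains an element of order $m$.
\end{enumerate}
\end{theorem}

For comparison with the second part, Jabuka and Mark \cite{JM} found torsion in $HF^+$ and $HF^\infty$ of the product of a circle and a surface of large genus.

\begin{remark}
The smallest example is $(Y_2,\zeta_{1,1})$. It is obtained by two contact $(+1)$--surgeries from the top vertex of the triangle on $-\Sigma(2,3,23)$. Its invariant vanishes over $\F_2$, and over no field of characteristic different from $2$. Any contact rational homology sphere whose invariant has divisibility $m\geq2$ is tight, has no Giroux torsion \cite{GHV}, and is not weakly fillable \cite{OS04b}. The proof of Theorem~\ref{main} gives the same statement for the invariant $c^+$ in $HF^+$. We do not know whether a non-zero contact invariant can have finite order, that is, whether it can vanish over $\Q$ and survive over some $\F_p$.
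\end{remark}

Write $(Y,\xi)\preceq(Y',\xi')$ if there is a Stein cobordism from $(Y,\xi)$ to $(Y',\xi')$. Obstructions to this relation such as those in \cite{Ka,LW,MZ} take values in a totally ordered set, so each of them rules out a cobordism in at most one direction. The contact invariants in different characteristics are independent of each other, and this has the following consequence.

\begin{corollary}\label{order}
\leavevmode
\begin{enumerate}
\item There are infinitely many tight hyperbolic rational homology spheres with no Stein cobordism, in either direction, between any two of them.
\item For every finite partially ordered set $P$ there are tight contact $3$--manifolds $X_u$, $u\in P$, such that $X_u\preceq X_v$ if and only if $u\leq v$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $(Y,\xi)\preceq(Y',\xi')$ and $c(\xi';\F)=0$, then $c(\xi;\F)=0$; see \eqref{stein} below. For each prime $p$, let $A_p$ be a contact manifold given by Theorem~\ref{main1}(1) with $m=p$. If $p\neq q$, then over $\F_q$ the invariant of $A_q$ is zero and that of $A_p$ is not. So $A_p\not\preceq A_q$, which proves (1).

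For (2), choose distinct primes $p(w)$, $w\in P$. By \cite{EH02} there are Stein fillable contact manifolds $B_w$ with $A_{p(w)}\preceq B_w$. Let $X_u$ be the connected sum of the $A_{p(w)}$ with $w\geq u$ and the $B_w$ with $w\not\geq u$. If $u\leq v$, then attaching handles to the appropriate summands shows that $X_u\preceq X_v$. By the connected sum formula, the invariant of $X_u$ is non-zero over $\Q$, and it vanishes over $\F_{p(w)}$ exactly when $w\geq u$. If $X_u\preceq X_v$, then the invariant of $X_u$ vanishes over $\F_{p(v)}$, because that of $X_v$ does. Hence $v\geq u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We collect here the results that we quote. We use convex surfaces as in \cite{Ho} and Legendrian connected sums as in \cite{EH03}. Contact manifolds are closed, connected and cooriented. Positive and negative stabilization are denoted by $S_+$ and $S_-$. A Legendrian knot is {\em loose} if its complement is overtwisted. A Legendrian unknot in $(S^3,\xi_{\std})$ with $\tb=-1$ is called {\em standard}. It is unique up to Legendrian isotopy and has $\rot=0$ \cite{EF}.

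Heegaard Floer groups have integer coefficients unless we say otherwise. As in \cite{OS05,GV,To}, contact classes and cobordism maps are defined up to sign; see \cite{Ga} for naturality in this setting. We write $\mathcal T^+_d$ for the module $\Z[U,U^{-1}]/U\Z[U]$ with lowest degree $d$, and $\theta(\xi)$ for Gompf's invariant $c_1^2-2\chi-3\sigma$ of a plane field with torsion Chern class.

\begin{theorem}[The contact invariant \cite{OS05}, see also \cite{LS04}]\label{contact}
\leavevmode
\begin{enumerate}
\item The class $c(\xi)$ lies in $\HF(-Y,\s_\xi)$. It is zero if $\xi$ is overtwisted, and it is a generator for $(S^3,\xi_{\std})$. If $c_1(\xi)$ is torsion, it is homogeneous of degree $-\frac{\theta(\xi)}4-\frac12$.
\item If $(Y',\xi')$ is obtained from $(Y,\xi)$ by contact $(+1)$--surgery on a Legendrian knot, and $W$ is the $2$--handle cobordism, then
\[
c(\xi')=\sum_{\s\in\mathrm{Spin}^c(W)}\pm F_{-W,\s}(c(\xi)).
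\]
\item Over a field, the invariant of a connected sum is the tensor product of the invariants of the summands.
\end{enumerate}
\end{theorem}

Legendrian surgery is undone by a contact $(+1)$--surgery, and a Stein $1$--handle amounts to a connected sum with the tight $S^1\times S^2$. So a Stein cobordism from $(Y,\xi)$ to $(Y',\xi')$ gives, with coefficients in $\Z$ or in any field, a homomorphism
\begin{equation}\label{stein}
\HF(-Y')\longrightarrow\HF(-Y),\qquad c(\xi')\longmapsto\pm c(\xi).
\end{equation}
In particular, if $c(\xi)$ is primitive then so is $c(\xi')$, and Stein fillable contact structures have primitive invariants.

\begin{theorem}[Cobordism maps \cite{OS03}]\label{cob}
Let $W$ be a cobordism between rational homology spheres. The maps induced by $(W,\s)$ have degree
\[
\tfrac14\left(c_1(\s)^2-2\chi(W)-3\sigma(W)\right).
\]
If $W$ is negative definite and $b_1(W)=0$, then the map on $HF^\infty$ is an isomorphism.
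\end{theorem}

\begin{theorem}[Surgery formulas \cite{OS04a,OS08}]\label{surgery}
Let $K$ be a knot in an integral homology sphere $Y$, and let $C=CFK^\infty(Y,K)$.
\begin{enumerate}
\item Let $q$ be even and sufficiently large. Let $W'$ be the negative definite $2$--handle cobordism from $Y_q(K)$ to $Y$, and let $\spin$ be the Spin$^c$ structure on $W'$ with $c_1(\spin)=0$. Then $F_{W',\spin}\colon\HF(Y_q(K),\spin)\to\HF(Y)$ is an isomorphism.
\item For a fixed integer $s$ and all sufficiently large $q$, the homology of $C\{\min(i,j-s)=0\}$ is a direct summand of $\HF(Y_{-q}(K))$.
\item Suppose that $Y=S^3$ and $h\geq\max(g(K),1)$. Let $\spin$ be the restriction to $S^3_{2h}(K)$ of the spin structure on the trace of the surgery. Then $HF^+(S^3_{2h}(K),\spin)\cong\mathcal T^+_{-1/4}$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are cases of the large surgery theorem. In (1) the map is $v_{q/2}$, which is a quasi-isomorphism once $q/2\geq g(K)$. Part (3) is a case of the integer surgery formula. In this Spin$^c$ structure the mapping cone involves only the complexes $A^+_s$ with $|s|\geq h$, so the answer is the same as for the unknot, and $d(S^3_{2h}(\text{unknot}),\spin)=-\frac14$.

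Finally we state the binomial formula. Let $M_\infty$ be the result of $0$--surgery on a trefoil of either handedness, and let $F\subset M_\infty$ be an oriented meridian of the trefoil. The torus bundle $M_\infty$ carries tight contact structures $\xi_i$, $i\geq0$, where $\xi_i$ has Giroux torsion $i$. For a suitable framing, $F$ is Legendrian with twisting number $-i-1$ in each $\xi_i$. Fix $n\geq0$. For non-negative integers with $i+l+r=n$, let $\xi_{i;l,r}$ be the result of Legendrian surgery on $S_+^lS_-^rF$ in $(M_\infty,\xi_i)$. All of these live on the homology sphere $M$ given by $(-n-2)$--surgery on $F$.

For the right-handed trefoil, $M=-\Sigma(2,3,6n+11)$, and $\xi_{i;l,r}$ is the structure $\eta^{n+2}_{i,l-r}$ of \cite{GV}. For the left-handed trefoil, $M=-\Sigma(2,3,6n+7)$, and $\xi_{i;l,r}$ is the structure $\xi^{n+1}_{i,l-r}$ of \cite[Section~4.2]{To}.

\begin{theorem}[The binomial formula \cite{GV,To}]\label{binomial}
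\leavevmode
\begin{enumerate}
\item There is a Legendrian link $\mathbb K\cup F_0$ in $(S^3,\xi_{\std})$, where $F_0$ is a standard unknot, such that $\xi_{0;l,r}$ is Legendrian surgery on $\mathbb K\cup S_+^lS_-^rF_0$. Surgery on $\mathbb K$ alone gives $M_\infty$, and turns $F_0$ with its Seifert framing into the framed knot $F$.
\item The signs of the classes $c(\xi_{0;l,r})$ can be chosen so that, in $\HF(-M)$,
\begin{equation}\label{formula}
c(\xi_{i;l,r})=\pm\sum_{s=0}^{i}(-1)^s\binom{i}{s}\,c(\xi_{0;\,l+s,\,r+i-s}).
\end{equation}
\end{enumerate}
\end{theorem}

In the right-handed case $\mathbb K$ is the trefoil with $\tb=1$ and $F_0$ is its meridian. In the left-handed case $\mathbb K$ is the $E_9$ link of unknots. By part (1) we may, and will, take $(M_\infty,\xi_0)$ to be Legendrian surgery on $\mathbb K$, with $F=F_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main}}
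%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $k\geq2$. We first construct a non-loose knot $J$ that becomes loose after $k$ stabilizations of either sign, but that still carries a primitive invariant after $k-1$ stabilizations of each sign. We then take the connected sum of $J$ with $F$.

The knot $J$ is a cable of the non-loose unknot of Dymara \cite{Dy} and Eliashberg--Fraser \cite{EF}. Diamond-shaped families of stabilizations of this kind appear in the classification of non-loose torus knots by Etnyre, Min and Mukherjee \cite{EMM}. We prove directly the facts that we need.

\subsection{The link and its framings}
Let $L$ be a standard unknot in $(S^3,\xi_{\std})$, and let $\nu$ be a standard neighborhood of $L$. We write $\mu$ and $\lambda$ for the meridian and the Seifert longitude, on $\partial\nu$ and on all parallel tori. The two dividing curves of $\partial\nu$ are in the class $\lambda-\mu$. Put $\partial\nu$ in standard form with ruling curves in the class $k\lambda+\mu$, and let $J$ be one of these ruling curves. Choose an $I$--invariant collar $\partial\nu\times[0,2]$ outside $\nu$. For $t=1,2$, let $L_t$ be a Legendrian divide on $\partial\nu\times\{t\}$, oriented as $\lambda-\mu$. We set
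\[
\Lambda=L_1\cup L_2 .
\]

The torus framing of a curve in the class $p\lambda+q\mu$ is $pq$. The curves $L_t$ have twisting number $0$ relative to their tori, and $J$ meets the dividing set of $\partial\nu$ in $2(k+1)$ points. Hence
\[
\tb(L_1)=\tb(L_2)=-1,\qquad \tb(J)=k-(k+1)=-1 .
\]
All three curves are unknotted, so each is a standard unknot. Their linking numbers are
\[
\lk(L_1,L_2)=-1,\qquad\lk(J,L_1)=\lk(J,L_2)=-k .
\]

\begin{lemma}\label{framing}
Contact $(+1)$--surgery on $\Lambda$ yields a contact structure $\xi_\Lambda$ on $S^3$. After the surgery, the exterior of $\nu$ is a solid torus with meridian $\lambda-2\mu$. The knot $J$ becomes $T_{k,2k+1}$, and the framing $f$ on $J$ becomes the framing $f+2k^2$.
\end{lemma}

\begin{proof}
Before the surgery, the exterior of $\nu$ is a solid torus with meridian $\lambda$. The surgery on $L_t$ has coefficient $+1$ relative to the torus containing $L_t$. It therefore amounts to cutting along this torus and regluing by a Dehn twist along $\lambda-\mu$. So the exterior remains a solid torus. For some sign $\epsilon$, its meridian is $\lambda+\epsilon(\lambda-\mu)$ after one surgery and $\lambda+2\epsilon(\lambda-\mu)$ after both. A single one of these surgeries is a $0$--surgery on an unknot and gives $S^1\times S^2$. Thus the first of these meridians is $\pm\mu$, which means $\epsilon=-1$.

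The final meridian is therefore $\pm\lambda'$, where $\lambda'=\lambda-2\mu$. It meets $\mu$ once, so the surgered manifold is $S^3$, and $L$ is an unknot with Seifert longitude $\lambda'$. The class of $J$ is $k\lambda'+(2k+1)\mu$. Its torus framing, which was $k$, is now $k(2k+1)=k+2k^2$.
\end{proof}

\subsection{Vanishing}

\begin{lemma}\label{loose}
If $l\geq k$ or $r\geq k$, then $S_+^lS_-^rJ$ is loose in $(S^3,\xi_\Lambda)$.
\end{lemma}

\begin{proof}
Stabilization takes place in an arbitrarily small neighborhood of a knot, so it is enough to treat $S_\pm^kJ$. Let $\nu_\pm$ be a standard neighborhood of $S_\pm L$ contained in the interior of $\nu$. The dividing curves of $\partial\nu_\pm$ are in the class $\lambda-2\mu$. Let $J_\pm$ be a ruling curve on $\partial\nu_\pm$ in the class $k\lambda+\mu$.

\begin{claim}
The knot $J_\pm$ is Legendrian isotopic to $S^k_\pm J$ in the complement of $\Lambda$.
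\end{claim}

\begin{proof}
We work in $(S^3,\xi_{\std})$ and use the cabling argument of Etnyre and Honda \cite{EH05}. Let $\mathcal A$ be a convex annulus between $\partial\nu$ and $\partial\nu_\pm$, with boundary $J\cup J_\pm$. Its dividing set meets $J$ in $2(k+1)$ points and $J_\pm$ in $2(2k+1)$ points.

No dividing arc has both ends on $J$. Otherwise an outermost such arc would give a destabilization of $J$, which would be an unknot with $\tb=0$ in a tight manifold. So $2(k+1)$ arcs run across $\mathcal A$, and exactly $k$ arcs have both ends on $J_\pm$. Tightness excludes closed dividing curves. We use the latter $k$ arcs, outermost first, to destabilize $J_\pm$ $k$ times. The resulting knot and $J$ cobound an annulus on which all dividing arcs run from one boundary component to the other, so they are Legendrian isotopic. Thus $J_\pm$ is a $k$--fold stabilization of $J$. All of this happens near $\mathcal A$, and hence away from $\Lambda$.

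It remains to find the signs. A ruling curve in the class $p\lambda+q\mu$ on the boundary of a standard neighborhood of a Legendrian knot has $p$ times the rotation number of that knot \cite{EH05}. So $\rot(J)=0$ and $\rot(J_\pm)=\pm k$, and all $k$ stabilizations have the sign $\pm$.
\end{proof}

Now pass to $(S^3,\xi_\Lambda)$. Push $\partial\nu_\pm$ slightly outwards in an $I$--invariant collar, and take a Legendrian divide on the resulting torus. It is in the class $\lambda-2\mu$, so by Lemma~\ref{framing} it bounds a disk in the complement of $\nu_\pm$. Its twisting number relative to this disk is zero. The disk is disjoint from $J_\pm$, so the complement of $J_\pm$ is overtwisted.
\end{proof}

\subsection{Non-vanishing}
Put $J^*=S_+^{k-1}S_-^{k-1}J$, and let $(Z,\zeta)$ be the result of Legendrian surgery on $J^*$ in $(S^3,\xi_\Lambda)$. The proof of the next lemma compares the degree of a contact class with a correction term, a method due to Lisca and Stipsicz \cite{LS07}.

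\begin{lemma}\label{primitive}
The class $c(\zeta)$ is primitive.
\end{lemma}

\begin{proof}
We do the surgeries in the other order. In $(S^3,\xi_{\std})$ the knot $J^*$ is an unknot with $\tb=1-2k$ and $\rot=0$. Legendrian surgery on it gives a Stein fillable contact structure $\zeta_0$ on the lens space $Z_0=S^3_{-2k}(\text{unknot})$. Then $(Z,\zeta)$ is obtained from $(Z_0,\zeta_0)$ by contact $(+1)$--surgery on $\Lambda$. Let $V$ be the corresponding cobordism from $Z_0$ to $Z$. Let $X$ be the trace of the surgery on the whole link $J^*\cup L_1\cup L_2$. Its intersection form is
\[
\begin{pmatrix}-2k&-k&-k\\-k&0&-1\\-k&-1&0\end{pmatrix}.
\]
This form is even, so $X$ has a unique Spin$^c$ structure $\spin$ with $c_1(\spin)=0$. We also write $\spin$ for its restrictions. Since $\rot(J^*)=0$, we have $\s_{\zeta_0}=\spin$.

Over $\Q$, the intersection form of $V$ is the orthogonal complement of the first basis vector, namely
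\[
\begin{pmatrix}0&-1\\-1&0\end{pmatrix}+\frac{k^2}{2k}\begin{pmatrix}1&1\\1&1\end{pmatrix}
=\begin{pmatrix}k/2&k/2-1\\k/2-1&k/2\end{pmatrix}.
\]
Its eigenvalues are $1$ and $k-1$. So $-V$ is a negative definite cobordism from $-Z_0$ to $-Z$, with $\chi=2$, $\sigma=-2$ and $b_1=0$. By Theorem~\ref{cob}, the maps induced by $(-V,\s)$ have degree $\frac14c_1(\s)^2+\frac12$.

Next we compute the groups at the two ends. We have $-Z_0=S^3_{2k}(\text{unknot})$. By Lemma~\ref{framing}, $Z$ is surgery on $T_{k,2k+1}$ with framing
\[
2k^2-2k=2g(T_{k,2k+1}).
\]
The trace of the surgery on $\Lambda$ is a punctured $S^2\times S^2$, so $X$ is the connected sum of $S^2\times S^2$ with the trace of this surgery on $T_{k,2k+1}$. Thus Theorem~\ref{surgery}(3) applies to both $(-Z_0,\spin)$ and $(Z,\spin)$. Reversing the orientation of $Z$, we get
\[
HF^+(-Z_0,\spin)\cong\mathcal T^+_{-1/4},\qquad HF^+(-Z,\spin)\cong\mathcal T^+_{1/4}.
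\]
The map between these groups induced by $(-V,\spin)$ has degree $\frac12$ and comes from an isomorphism on $HF^\infty$. Hence it is an isomorphism, and so is
\[
F_{-V,\spin}\colon\HF(-Z_0,\spin)\cong\Z_{(-1/4)}\longrightarrow\HF(-Z,\spin)\cong\Z_{(1/4)} .
\]
The class $c(\zeta_0)$ generates the first group, because $\zeta_0$ is Stein fillable.

The manifold between the two handles of $V$ is a rational homology sphere, of order $k^2$. So Theorem~\ref{contact}(2) and the composition law give
\[
c(\zeta)=\sum_{\s\in\mathrm{Spin}^c(V)}\pm F_{-V,\s}(c(\zeta_0)).
\]
Project this equation to $\HF(-Z,\spin)$. A Spin$^c$ structure $\s$ can contribute only if it restricts to $\spin$ on both ends and, for degree reasons, has $c_1(\s)^2=0$. The first condition says that $\s=\spin+\mathrm{PD}(\alpha)$ for some $\alpha\in H_2(V)$. The group $H_2(V)$ is free and its form is definite, so the second condition says that $\alpha=0$. Therefore $c(\zeta)$ projects to $\pm F_{-V,\spin}(c(\zeta_0))$, which generates $\HF(-Z,\spin)\cong\Z$.
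\end{proof}

\subsection{Selecting one binomial coefficient}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the notation of Theorem~\ref{binomial} with $n=2k-2$. The argument works for either trefoil. The right-handed one gives the manifold named in the theorem.

\smallskip
{\bf Step--I: one cobordism for the whole triangle.}
For each $i$, form the Legendrian connected sum of $F\subset(M_\infty,\xi_i)$ and $J\subset(S^3,\xi_{\std})$, using a ball disjoint from $\Lambda$. Since $J$ is a standard unknot, $F\#J$ is Legendrian isotopic to $F$ by an isotopy supported in a Darboux ball. So the only effect is to add a copy of $\Lambda$ to the complement of $F$, inside a small ball that meets $F$ in an unknotted arc. Stabilizations can be slid along the knot without crossing $\Lambda$, so we may place them all on the summand $J$.

In this way each $(M,\xi_{i;l,r})$ contains a Legendrian copy of $\Lambda$. Choose a tubular neighborhood of $F$ that contains the small ball. The surgery turns it into a solid torus in $M$. As a smooth link in this solid torus, with its contact framing, $\Lambda$ does not depend on $(i,l,r)$ up to isotopy. After an isotopy of each contact structure we may assume that it is the same framed link for all of them.

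Let $W=W_1\cup W_2$ be the cobordism from $M$ given by contact $(+1)$--surgery on $L_1$ and then on $L_2$. Denote its middle level by $M'$ and its other end by $Y$. Let $\xi^+_{i;l,r}$ be the contact structure on $Y$ obtained from $\xi_{i;l,r}$. In the right-handed case, Lemma~\ref{framing} shows that $Y$ is surgery on the $0$--framed trefoil together with its meridian, where the meridian has $T_{k,2k+1}$ tied into it and has framing $-2k+2k^2$. So $Y=Y_k$.

We claim that a single homomorphism $\Phi\colon\HF(-M)\to\HF(-Y)$ satisfies
\begin{equation}\label{Phi}
\Phi(c(\xi_{i;l,r}))=\pm c(\xi^+_{i;l,r})\qquad\text{for all }(i,l,r).
\end{equation}
This is Theorem~\ref{contact}(2), applied twice, once we check that the signs in the sums there do not matter.

The meridian of $F$ bounds a punctured torus in the exterior of $F$. Hence the framings and the linking number of $L_1$ and $L_2$ are the same in $M$ as in $S^3$. So $H_1(M')\cong\Z$, generated by $L_2$, and the restriction maps $H^2(W_1)\to H^2(M')$ and $H^2(W_2)\to H^2(M')$ are isomorphisms. A contact class on $M'$ lies in a single Spin$^c$ summand. It follows that each of the two sums has at most one non-zero term when it is applied to a contact class. We may therefore fix the signs arbitrarily and let $\Phi$ be the composition of the two sums.

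\smallskip
{\bf Step--II: the bottom row.}
Let $l+r=2k-2$. Surgeries on disjoint links commute, so $\xi^+_{0;l,r}$ is the result of Legendrian surgery on
\[
F\#S_+^lS_-^rJ\ \subset\ (M_\infty,\xi_0)\#(S^3,\xi_\Lambda).
\]
If $(l,r)\neq(k-1,k-1)$, then $l\geq k$ or $r\geq k$. By Lemma~\ref{loose} there is an overtwisted disk in the complement of $S_+^lS_-^rJ$. The connected sum and the surgery can be done away from this disk. Hence
\begin{equation}\label{zero}
c(\xi^+_{0;l,r})=0\qquad\text{for }(l,r)\neq(k-1,k-1).
\end{equation}

The remaining structure $\xi^+_{0;k-1,k-1}$ is obtained from $(S^3,\xi_{\std})$ by Legendrian surgery on $\mathbb K\cup(F_0\#J^*)$ and contact $(+1)$--surgery on $\Lambda$. Since $F_0$ is a standard unknot, the sublink $(F_0\#J^*)\cup\Lambda$ is Legendrian isotopic to $J^*\cup\Lambda$. Surgery on this sublink gives $(Z,\zeta)$. Therefore $(Y,\xi^+_{0;k-1,k-1})$ is obtained from $(Z,\zeta)$ by Legendrian surgery on $\mathbb K$. By Lemma~\ref{primitive} and \eqref{stein}, the class $c(\xi^+_{0;k-1,k-1})$ is primitive.

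\smallskip
{\bf Step--III: the other rows.}
For $0\leq a,b\leq k-1$, define
\[
\zeta_{a,b}=\xi^+_{a+b;\,k-1-a,\,k-1-b}.
\]
The three indices are non-negative and add up to $2k-2$, as required. By Step--II, $c(\zeta_{0,0})$ is primitive. Applying $\Phi$ to \eqref{formula} and using \eqref{Phi}, we find
\[
c(\zeta_{a,b})=\sum_{s=0}^{a+b}\pm\binom{a+b}{s}\,c\bigl(\xi^+_{0;\,k-1-a+s,\,k-1+a-s}\bigr).
\]
By \eqref{zero}, every term with $s\neq a$ vanishes. The term with $s=a$ is $\pm\binom{a+b}{a}c(\zeta_{0,0})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $m\geq2$. By Theorem~\ref{main} there is a contact integral homology sphere $(Y,\xi)$ with $c(\xi)=\pm mx$, where $x$ is primitive and homogeneous. Both parts of Theorem~\ref{main1} come from large surgeries on knots in $Y$.

\subsection{Hyperbolic examples}
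Min \cite{Min} showed that surgery on a Legendrian knot stabilized with both signs preserves non-fillability. We show that, after enough stabilizations, it also preserves the divisibility of the contact invariant.

\begin{lemma}\label{large}
Let $G$ be any knot in $Y$. For every sufficiently large even $q$, the manifold $Y_{-q}(G)$ carries a contact structure whose invariant has divisibility $m$.
\end{lemma}

\begin{proof}
Take a Legendrian representative of $G$. Since $\tb+\rot$ is odd, for every large even $q$ we can stabilize it so that $\tb=1-q$ and $\rot=0$. Let $\xi_q$ be the result of Legendrian surgery on this knot, and let $W$ be the Stein cobordism from $Y$ to $Y_{-q}(G)$. Its canonical Spin$^c$ structure $\spin$ has $c_1(\spin)=0$. Hence $\s_{\xi_q}$ is the restriction of $\spin$, and
\[
\theta(\xi_q)=\theta(\xi)-2\chi(W)-3\sigma(W)=\theta(\xi)+1 .
\]
So the degree of $c(\xi)$ exceeds that of $c(\xi_q)$ by $\frac14$.

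Turn $W$ around to get a cobordism $W'$ from $-Y_{-q}(G)=(-Y)_q(G)$ to $-Y$. By Theorem~\ref{contact}(2),
\[
c(\xi)=\sum_{\s}\pm F_{W',\s}(c(\xi_q)).
\]
The map $F_{W',\s}$ has degree $\frac14(c_1(\s)^2+1)$, and this equals $\frac14$ only for $\s=\spin$. Thus $F_{W',\spin}(c(\xi_q))=\pm c(\xi)$. By Theorem~\ref{surgery}(1), for large $q$ the map $F_{W',\spin}$ is an isomorphism from $\HF(-Y_{-q}(G),\spin)$ onto $\HF(-Y)$. Its source is a direct summand of $\HF(-Y_{-q}(G))$, so $c(\xi_q)$ has divisibility $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(1)]
By a theorem of Myers \cite{My}, $Y$ contains a knot $G$ with hyperbolic complement. By Thurston's hyperbolic Dehn surgery theorem \cite{Th}, $Y_{-q}(G)$ is hyperbolic for all large $q$. These manifolds have first homology $\Z/q$, so they are pairwise distinct rational homology spheres. Now apply Lemma~\ref{large}.
\end{proof}

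\subsection{Torsion}
Let $B$ be the binding of an open book that supports $\xi$, has connected boundary, and has genus $g\geq1$. Put $C=CFK^\infty(-Y,B)$. We recall the definition of the contact class from \cite{OS05}. The knot Floer homology of $B$ is zero in Alexander gradings below $-g$ and is $\Z$ in grading $-g$. So $H_*(C\{i=0,\,j\leq-g\})\cong\Z$, and $c(\xi)$ is the image of a generator in $H_*(C\{i=0\})=\HF(-Y)$. Let $d$ be the degree of this generator, which is also the degree of $x$.

\begin{lemma}\label{torsion}
For all sufficiently large $q$, the group $\HF((-Y)_{-q}(B))$ contains an element of order $m$.
\end{lemma}

\begin{proof}
Let $Q=C\{i=0,\,j>-g\}$. There is an exact sequence
\[
\Z\longrightarrow\HF(-Y)\longrightarrow H_*(Q),
\]
in which the first map has image $\Z\cdot mx$. Since $x$ has infinite order, its image in $H_d(Q)$ has order exactly $m$.

Now consider $A=C\{\min(i,j+g-1)=0\}$. It contains $Q$ as a subcomplex, and the quotient is $A/Q=C\{i>0,\,j=1-g\}$. Filter this quotient by $i$. The homology of the $i$-th graded piece is the knot Floer homology of $B$ in Alexander grading $1-g-i$, with degrees shifted up by $2i$. It vanishes for $i\geq2$, and for $i=1$ it is $\Z$ in degree $d+2$. In particular $H_{d+1}(A/Q)=0$, so $H_d(Q)\to H_d(A)$ is injective. Hence $H_*(A)$ contains an element of order $m$. By Theorem~\ref{surgery}(2), $H_*(A)$ is a summand of $\HF((-Y)_{-q}(B))$ for all large $q$.
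\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(2)]
By work of Colin and Honda \cite{CH}, we can choose the open book to have connected binding and pseudo-Anosov monodromy. Then $B$ is a hyperbolic knot, and $(-Y)_{-q}(B)$ is a hyperbolic rational homology sphere of order $q$ for all large $q$ \cite{Th}. Lemma~\ref{torsion} completes the proof.
\end{proof}

\end{document}
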